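\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\CovNum}{\mathcal{N}}
\newcommand{\vol}{\textnormal{vol}}
\newcommand{\dhaus}{d_{\textnormal{H}}}
\newcommand{\dvechaus}{\vec{d}_{\textnormal{H}}}

\begin{document}

\title{Instance-optimal estimation of Fr\'echet mean sets, via mixtures of competitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How accurately can the Fr\'echet mean set of an unknown distribution be estimated, in the Hausdorff metric, from $n$ independent samples?
A two-point argument shows that the error is at least the distance by which a Hellinger perturbation of size about $n^{-1/2}$ can displace a mean.
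We construct one estimator which attains this bound, up to logarithmic factors in $n$, at every distribution with density bounded above and below on every closed Riemannian manifold.
Nothing is assumed about uniqueness, the shape of the mean set, the growth of the Fr\'echet functional, or the cut locus.
The same estimator is optimal at every distribution on bounded convex parts of normed spaces and of tree space, and it is always a finite-sample confidence set for the whole mean set.
It compares each candidate with small mixtures of competitors, which can be polynomially more accurate than comparing with one competitor at a time.
The main ingredient is a doubling inequality for the singularities of the squared Riemannian distance.
Some geometry is necessary: we exhibit a one-dimensional metric space on which no confidence set is optimal in this sense.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

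The Fr\'echet mean is the standard notion of location for data on spheres, rotation groups, shape spaces and spaces of trees.
It is far less regular than the Euclidean mean.
On every closed manifold, the distributions with more than one mean are dense in total variation \cite{HL}.
A unique mean may be approached by its empirical counterpart much more slowly than $n^{-1/2}$ (``smeariness'' \cite{HH,EH}), or it may be hit exactly after finitely many samples (``stickiness'' \cite{LVH}).
The statistician does not know in advance which of these occurs.

\medskip

Our setting is as follows.
Fix $p\ge1$ and a compact metric space $(X,d)$, scaled to have diameter at most $1$.
Let $\CovNum_X(\delta)$ be the least number of closed $\delta$-balls covering $X$.
We assume throughout that $X$ is \textit{finite-dimensional}, meaning that $\CovNum_X(\delta)$ is bounded by a polynomial in $1/\delta$.
For $\mu$ in the space $\Pcal(X)$ of Borel probability measures, the \textit{Fr\'echet functional}, its minimum, and the \textit{Fr\'echet mean set} are
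\begin{equation*}
W_p(\mu,x):=\int_X d^p(x,y)\,d\mu(y),\qquad m_p(\mu):=\min_{x\in X}W_p(\mu,x),\qquad F_p(\mu):=\{x:W_p(\mu,x)=m_p(\mu)\}.
\end{equation*}
We observe IID samples $Y_1,Y_2,\ldots$ from $\mu$, with joint law $\P_\mu$ and empirical measures $\bar\mu_n$.
For non-empty compact sets we write $\dvechaus(K,K'):=\max_{x\in K}d(x,K')$, and $\dhaus(K,K'):=\max\{\dvechaus(K,K'),\dvechaus(K',K)\}$ for the Hausdorff metric.
For any $K\subseteq X$ we put $K^r:=\{x:d(x,K)\le r\}$.

The empirical mean set $F_p(\bar\mu_n)$ asymptotically has no false positives, but it can miss most of $F_p(\mu)$ \cite{SchoetzSLLN,EJ}.
Following an observation of Sch\"otz \cite{SchoetzSLLN}, Blanchard and Jaffe \cite{BJ} repaired this with the \textit{relaxed} mean set $\{x:W_p(\bar\mu_n,x)\le m_p(\bar\mu_n)+t_n\}$.
They proved that it is $\dhaus$-consistent for suitable $t_n\to0$, and they found the fastest such $t_n$ in the nondegenerate case.
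Their result identifies the best member of one family of estimators.
It does not bound the error, and they observed that the resulting sets are quite conservative.

The known error bounds rest on growth conditions such as
\begin{equation}\label{eqn:growth}
W_p(\mu,x)-m_p(\mu)\ge c\,d(x,F_p(\mu))^\gamma\qquad\text{for all }x\in X;
\end{equation}
see \cite{SchoetzRates,ALP} for empirical means, \cite{CHT} for sets of minimizers, and \cite{TK} for confidence sets covering a given minimizer.
The closest work to ours is that of Miyazaki \cite{Miyazaki}, who keeps each point that no single competitor beats by a significant studentized margin.
Under a Donsker condition, his set covers $F_2(\mu)$ asymptotically, and under \eqref{eqn:growth} with $\gamma>1$ its radius is $O(n^{-1/(2\gamma-2)})$.
In regular models it agrees to first order with the Wald region.
Other recent confidence regions for Fr\'echet means appear in \cite{BLWY,COIN}.
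In the opposite direction, Hundrieser, Eltzner and Huckemann \cite{HEH} showed that no rate holds uniformly near a distribution with several means.

These results do not say what the best possible error is at a general distribution.
Since no uniform rate exists, the question has to be asked one distribution at a time.

\begin{question}\label{q}
For a given $\mu$, what is the smallest Hausdorff error that can be attained at $\mu$ by an estimator which does not miss means? Can a single estimator attain this error at all $\mu$ simultaneously?
\end{question}

We answer both parts, up to logarithmic factors, for bounded positive densities on all closed Riemannian manifolds and for all distributions on convex spaces.
The answer is not determined by the exponent in \eqref{eqn:growth}.
There is a density on the circle for which that exponent predicts $n^{-1/3}$, while the optimal error is $n^{-1/2}$ up to logarithms.

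\section{Main results}\label{sec:main}

We begin with the benchmark.
Let $H^2(\mu,\nu):=1-\int\sqrt{d\mu\,d\nu}$ be the squared Hellinger distance.
Define the \textit{ambiguity set} and the \textit{modulus} of $\mu$ by
\begin{equation*}
A_p(\mu,\varepsilon):=\bigcup_{\nu:\,H(\mu,\nu)\le\varepsilon}F_p(\nu),\qquad
\omega_\mu(\varepsilon):=\sup_{x\in A_p(\mu,\varepsilon)}d(x,F_p(\mu)).
\end{equation*}
Fix $\alpha\in(0,1)$.
An estimator $\tilde F_n=\tilde F_n(Y_1,\ldots,Y_n)$, whose values are non-empty compact sets, is \textit{honest} if $\P_\nu(F_p(\nu)\subseteq\tilde F_n)\ge1-\alpha$ for all $\nu\in\Pcal(X)$.
The following instance of Le Cam's two-point method applies even to estimators designed with one particular $\mu$ in mind.

\begin{proposition}\label{prop:lower}
Let $\mu\in\Pcal(X)$ and $\varepsilon=1/(6\sqrt n)$.
\begin{itemize}
\item[(i)] If $\tilde F_n$ is honest, then $\P_\mu(x\in\tilde F_n)\ge\frac34-\alpha$ for every $x\in A_p(\mu,\varepsilon)$. In particular,
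\begin{equation*}
\P_\mu\big(\dhaus(\tilde F_n,F_p(\mu))\ge\omega_\mu(\varepsilon)\big)\ge\tfrac34-\alpha.
\end{equation*}
\item[(ii)] For any estimator $\tilde F_n$ and any $0\le r<\omega_\mu(\varepsilon)/2$, there is $\nu$ with $H(\mu,\nu)\le\varepsilon$ and
\begin{equation*}
\P_\mu\big(\dvechaus(\tilde F_n,F_p(\mu))>r\big)+\P_\nu\big(\dvechaus(F_p(\nu),\tilde F_n)>r\big)\ge\tfrac34.
\end{equation*}
\end{itemize}
\end{proposition}

Next we define our estimator.
For $x\in X$ and a finitely supported non-negative measure $\lambda$ on $X$, which we think of as a mixture of competitors of $x$, set
\begin{equation*}
f_{x,\lambda}(y):=\int_X\big(d^p(x,y)-d^p(x',y)\big)\,d\lambda(x').
\end{equation*}
If $x\in F_p(\mu)$, then $\int f_{x,\lambda}\,d\mu\le0$.
Fix an integer $k\ge1$.
Let $\Lambda_n(x)$ consist of those $\lambda$ with at most $k$ atoms, total mass at most $n^p$, and $f_{x,\lambda}\ge-\frac12$ on $X$.
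Define
\begin{equation}\label{eqn:estimator}
\hat F_n:=\{x\in X:L_n(x)\le\tau_n\},\qquad L_n(x):=\sup_{\lambda\in\Lambda_n(x)}\sum_{i=1}^n\log\big(1+f_{x,\lambda}(Y_i)\big),
\end{equation}
where
\begin{equation*}
N_n:=\CovNum_X\Big(\frac1{16pn^{p+1}}\Big)^{k+1}\lceil4kn^{p+1}\rceil^k,\qquad
\tau_n:=1+\log\frac{4n^2N_n}{\alpha},\qquad
\varepsilon_n:=\sqrt{\frac{2\tau_n}{n}}.
\end{equation*}
Thus $n^{-1/2}\le\varepsilon_n=O(\sqrt{\log n/n})$.
The estimator uses no information about $\mu$.
We say that a statement about $\hat F_n$ holds \textit{with confidence} if it holds for all $n$ simultaneously with probability at least $1-\alpha$, and it holds for all sufficiently large $n$ almost surely.

Our first result needs no geometry.

\begin{theorem}\label{thm:general}
For every $k\ge1$ and $\mu\in\Pcal(X)$, the following holds with confidence: $F_p(\mu)\subseteq\hat F_n$, and every $x\in\hat F_n$ satisfies
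\begin{equation*}
d(x,F_p(\mu))\le\frac1n\qquad\text{or}\qquad W_p(\mu,x)-m_p(\mu)\le6p\,\varepsilon_n\,d(x,F_p(\mu)).
\end{equation*}
\end{theorem}

So $\hat F_n$ is honest and, by compactness, strongly $\dhaus$-consistent.
Under \eqref{eqn:growth} with $\gamma>1$, its error is almost surely $O(n^{-1}+(\log n/n)^{1/(2\gamma-2)})$.
With $\gamma=1$, its error is eventually at most $1/n$.

We now come to the main result, which matches Proposition~\ref{prop:lower}.

\begin{theorem}\label{thm:manifold}
Let $X$ be a closed connected smooth Riemannian manifold of dimension $m\ge1$, with normalized volume $\vol$.
Let $p=2$ and $k\ge m+4$.
For every $\beta\ge1$ there is $C=C(X,\beta)$ such that, with
\begin{equation*}
\eta_n:=C(\log en)^{3/2}\varepsilon_n=O\Big(\frac{(\log n)^2}{\sqrt n}\Big),
\end{equation*}
every $\mu$ with $\beta^{-1}\vol\le\mu\le\beta\,\vol$ satisfies
\begin{equation}\label{eqn:sandwich}
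F_2(\mu)\subseteq\hat F_n\subseteq A_2(\mu,\eta_n)^{\eta_n}\qquad\text{with confidence.}
\end{equation}
Moreover, there is $C_\mu<\infty$ such that, almost surely for all sufficiently large $n$,
\begin{equation}\label{eqn:rate}
\dhaus(\hat F_n,F_2(\mu))\le2\,\omega_\mu(C_\mu\eta_n).
\end{equation}
\end{theorem}

In words, up to a factor of $2$, our estimator with $n$ samples is as accurate at $\mu$ as any honest estimator can be with about $n/(\log n)^4$ samples.
This holds whether the mean set is a point, a submanifold, a singular variety or a Cantor set, and however flat the Fr\'echet functional is.
The inclusion \eqref{eqn:sandwich} also controls the shape of $\hat F_n$: each of its points is within $\eta_n$ of a point that no such competitor can reliably exclude.
The proof only uses perturbations with $\frac12\mu\le\nu\le\frac32\mu$, so the theorem remains true if $A_2$ and $\omega_\mu$ are defined using only these.
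Hence a competitor gains nothing from knowing approximate bounds on the density.

In two other standard settings we need no assumption on $\mu$.
Call $X$ \textit{convex} if, for all $x',x''\in X$ and $t\in[0,1]$, some $z\in X$ satisfies $d(z,\cdot)\le(1-t)d(x',\cdot)+t\,d(x'',\cdot)$.
Convex subsets of normed spaces and of CAT(0) spaces have this property.

\begin{theorem}\label{thm:convex}
Suppose either that $X$ is convex, $p\ge1$ and $k\ge1$, or that $X\subseteq\R^m$ has the Euclidean distance, $p=2$ and $k\ge m+2$.
Then every $\mu\in\Pcal(X)$ satisfies
\begin{equation*}
F_p(\mu)\subseteq\hat F_n\subseteq A_p(\mu,\varepsilon_n)^{1/n}\qquad\text{with confidence.}
\end{equation*}
In particular, $\dhaus(\hat F_n,F_p(\mu))\le\omega_\mu(\varepsilon_n)+1/n$ with confidence.
\end{theorem}

The second case covers extrinsic means on embedded manifolds.
One might suspect that such inclusions hold on every finite-dimensional space.
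They do not, even if a polynomial loss is allowed.

\begin{proposition}\label{prop:counter}
Let $p=1$, $\alpha\le\frac18$ and $r_n:=n^{-2/5}/14$.
There is a compact space $X$ with $\CovNum_X(\delta)=O(1/\delta)$ such that, for infinitely many $n$, every honest $\tilde F_n$ satisfies
$\P_\mu(\tilde F_n\not\subseteq A_1(\mu,r_n)^{r_n})\ge\frac12$ for some $\mu\in\Pcal(X)$.
\end{proposition}

Let us describe the method of proof, and which parts of it are borrowed.
The Hellinger modulus as a benchmark goes back to Le Cam \cite{LeCam} and Donoho and Liu \cite{DL}.
Its use at individual instances follows \cite{CL,ZCDL}, and its attainability is studied for location models in \cite{CV}.
The statistic $L_n$ is a restricted form of the dual empirical likelihood ratio \cite{Owen}, or equivalently of the wealth in a betting test \cite{WR,SR}.
The duality between such tests and divergences is also known; see \cite{LRR}.
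With these ideas, Theorems~\ref{thm:general} and~\ref{thm:convex} have short proofs.

The difficulty lies in Theorem~\ref{thm:manifold}.
The statement $x\in F_2(\mu)$ consists of infinitely many inequalities.
An oracle who knows $\mu$ can test the best mixture of all of them, whereas we can afford to search only a small family.
On a manifold, the cut locus makes $x'\mapsto d^2(x',y)$ non-smooth, and a large mixture could conceivably average these singularities away.
We prove that it cannot gain more than a logarithmic factor over a mixture of $m+4$ points.
This rests on a doubling inequality for the Taylor remainder of $d^2$ (Theorem~\ref{thm:doubling}), which holds for every smooth metric and uses no description of the cut locus.

\medskip

Several questions remain.
We do not know the optimal power of the logarithm; in regular models, the sets of \cite{Miyazaki} need none.
On manifolds, we have proved optimality only for $p=2$ and for densities bounded above and below, although Theorem~\ref{thm:general} applies to all $p$ and $\mu$.
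Finally, we treat neither unbounded spaces nor efficient computation.

\section{Applications}\label{sec:apps}

\subsection{The cost of relaxation}
Let $X$ and $\mu$ be as in Theorem~\ref{thm:manifold}.
Suppose that $F_2(\mu)$ is finite, has at least two points, and satisfies \eqref{eqn:growth} with $\gamma=2$.
By \cite{BJ}, a deterministic relaxation rate is consistent only if $t_n\sqrt n\to\infty$.
By \eqref{eqn:quad} below, the relaxed mean set contains a ball of radius $c\sqrt{t_n}$.
Its error is therefore of larger order than $n^{-1/4}$.
The error of $\hat F_n$ is $O(\sqrt{\log n/n})$.

\subsection{Directional data}\label{subsec:circle}
The next example shows that growth conditions, and comparisons with single competitors, do not give the optimal rate.
Let $X=\R/2\pi\mathbb Z$ (the scaling is immaterial) and $Z=\{0\}\cup\{2^{-j}:j\ge0\}$.
Let $V=0$ on $Z$, and on each complementary arc $(a,a+l)$ put
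\begin{equation*}
V(a+t):=\tfrac1{50}\,l^{5/2}\sin^2(\pi t/l).
\end{equation*}
Then $V'$ is Lipschitz with $|V''|\le1$.
Let $\mu$ have density $(2-V''(y+\pi))/4\pi$.
The second derivative of $d^2(\cdot,y)$ is $2-4\pi\delta_{y+\pi}$, so $W_2(\mu,\cdot)-V$ is constant and $F_2(\mu)=Z$.
The best exponent in \eqref{eqn:growth} is $\gamma=5/2$, which corresponds to the rate $n^{-1/3}$.

\begin{proposition}\label{prop:circle}
For this $\mu$ we have $\omega_\mu(\varepsilon)=O(\varepsilon)$, so $\dhaus(\hat F_n,Z)=O((\log n)^2/\sqrt n)$ almost surely when $k\ge5$.
However, if $x$ is the midpoint of a complementary arc of small length $l$, then for each $x'\in X$ there is $\nu$ with $H(\mu,\nu)=O(l^{3/2})$ and $W_2(\nu,x)\le W_2(\nu,x')$.
\end{proposition}

Thus, when $l$ is a small multiple of $n^{-1/3}$, no valid test can reliably detect that any given competitor beats $x$.
A mixture of the two endpoints of the arc nevertheless rules $x$ out.

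\subsection{Phylogenetics}
Closed balls in tropical projective space, which is a normed space, and in Billera--Holmes--Vogtmann tree space, which is CAT(0), are convex and finite-dimensional.
If $\mu$ is supported in a ball of radius $R$, then its means lie in the concentric ball of radius $2R$, which we may take as $X$.
Theorem~\ref{thm:convex} then gives instance-optimal estimators of tropical Fermat--Weber sets and of mean and median trees.
For a finitely supported tropical distribution, such as the simulated example of \cite{BJ}, the functional $W_1(\mu,\cdot)$ is convex and polyhedral.
Hence \eqref{eqn:growth} holds with $\gamma=1$, and the error is eventually $O(1/n)$.

\section{Proof of results}\label{sec:proofs}

Subsection~\ref{subsec:prob} contains all the probability, and Subsection~\ref{subsec:dual} proves Theorem~\ref{thm:convex} by duality.
Subsections~\ref{subsec:doubling} and~\ref{subsec:mix} contain the geometry, and Subsection~\ref{subsec:mainproof} proves Theorem~\ref{thm:manifold}.
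The three propositions above are proved in Appendix~\ref{app}.

\subsection{Probabilistic setting}\label{subsec:prob}

The supremum in \eqref{eqn:estimator} is unchanged if we require $f_{x,\lambda}>-\frac12$, which is an open condition on $x$.
So $L_n$ is lower semicontinuous jointly in $x$ and the data, and $\hat F_n$ is a measurable random compact set.
It contains $F_p(\bar\mu_n)$, because $\log(1+u)\le u$.
We will compare it with the deterministic set
\begin{equation*}
U_n(\mu):=\Big\{x\in X:\int\frac{f_{x,\lambda}}{1+f_{x,\lambda}}\,d\mu\le\varepsilon_n^2\ \text{ for all }\lambda\in\Lambda_n(x)\Big\}.
\end{equation*}

\begin{lemma}\label{lem:prob}
For every $\mu\in\Pcal(X)$, we have $F_p(\mu)\subseteq\hat F_n\subseteq U_n(\mu)$ with confidence.
\end{lemma}

\begin{proof}
Consider the functions $g=\log(1+f_{x,\lambda})$ with $x\in X$ and $\lambda\in\Lambda_n(x)$.
Locate $x$ and the $k$ atoms of $\lambda$ in balls of radius $1/(16pn^{p+1})$, and the $k$ weights in intervals of length $1/(4kn)$.
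Since $d^p(\cdot,y)$ is $p$-Lipschitz and bounded by $1$, this determines $f_{x,\lambda}$ uniformly to within $1/(2n)$.
So the functions $g$ fall into at most $N_n$ classes of uniform diameter at most $1/n$.
Write $S(g)=\sum_{i=1}^ng(Y_i)$.

From each class, choose if possible one $g$ with $\int e^g\,d\mu\le1$.
Markov's inequality gives $\P_\mu(S(g)>\tau_n-1)\le e^{1-\tau_n}$.
From each class, also choose if possible one $g$ with $\int e^{-g}\,d\mu\le1-\varepsilon_n^2$.
For this one, $\P_\mu(S(g)\le\tau_n+1)\le e^{\tau_n+1-n\varepsilon_n^2}=e^{1-\tau_n}$.

Hence, outside an event of probability $2N_ne^{1-\tau_n}=\alpha/(2n^2)$, two things hold.
Every $g$ with $\int e^g\,d\mu\le1$ has $S(g)\le\tau_n$, which gives the first inclusion.
Every $g$ with $\int e^{-g}\,d\mu\le1-\varepsilon_n^2$ has $S(g)>\tau_n$, which gives the second.
We conclude by summing over $n$ and by the Borel--Cantelli lemma.
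\end{proof}

From now on, $\pi$ denotes a finitely supported probability measure on $X$.

\begin{lemma}\label{lem:moment}
If $x\in U_n(\mu)$ and $\pi$ has at most $k$ atoms, then $f=f_{x,\pi}$ satisfies
\begin{equation*}
\int f\,d\mu\le3\varepsilon_n\|f\|_{L^2(\mu)}+2\varepsilon_n^2\|f\|_\infty+\varepsilon_n^2n^{-p}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $t=\min\{n^p,\,1/(2\|f\|_\infty),\,\varepsilon_n/\|f\|_{L^2(\mu)}\}$, so that $t\pi\in\Lambda_n(x)$.
Since $u/(1+u)\ge u-2u^2$ for $u\ge-\frac12$, we get $\int f\,d\mu\le\varepsilon_n^2/t+2t\|f\|^2_{L^2(\mu)}$.
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:prob}, it suffices to consider $x\in U_n(\mu)$ with $r:=d(x,F_p(\mu))>1/n$.
Let $\pi$ be the point mass at a nearest point of $F_p(\mu)$.
Then $\int f_{x,\pi}\,d\mu=W_p(\mu,x)-m_p(\mu)$ and $\|f_{x,\pi}\|_\infty\le pr$.
The claim is trivial if $\varepsilon_n\ge1$, and otherwise it follows from Lemma~\ref{lem:moment}.
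\end{proof}

\subsection{Duality}\label{subsec:dual}

The Hellinger affinity is concave and weakly upper semicontinuous.
So Hellinger balls are convex and weakly compact, and the following lemma applies to them.

\begin{lemma}\label{lem:minimax}
Let $\Bcal\subseteq\Pcal(X)$ be non-empty, convex and weakly compact, let $K\subseteq X$, and let $x\notin K$.
Suppose that for every $\pi$ supported in $K$ there is $\nu\in\Bcal$ with $\int f_{x,\pi}\,d\nu\le0$.
Then $F_p(\nu)\not\subseteq K$ for some $\nu\in\Bcal$.
\end{lemma}

\begin{proof}
For $x_1,\ldots,x_N\in K$, the image of $\Bcal$ under $\nu\mapsto(W_p(\nu,x)-W_p(\nu,x_i))_{i\le N}$ is compact and convex.
It meets $(-\infty,0]^N$, since otherwise a separating hyperplane would provide a $\pi$ violating the hypothesis.
By the finite intersection property, some $\nu\in\Bcal$ has $W_p(\nu,x)\le W_p(\nu,x')$ for all $x'\in K$.
If $F_p(\nu)\subseteq K$, this forces $x\in F_p(\nu)\subseteq K$, a contradiction.
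\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
In both cases, for every $\pi$ there is $\pi'$ with at most $k$ atoms and $f_{x,\pi'}\ge f_{x,\pi}$.
In the convex case this follows by induction on the number of atoms and convexity of $u\mapsto u^p$, and $\pi'$ is a point mass.
In the Euclidean case, $f_{x,\pi}$ depends on $\pi$ only through $\int(x',|x'|^2)\,d\pi(x')\in\R^{m+1}$, and we use Carath\'eodory's theorem.

Let $x\in U_n(\mu)$, let $K=\{x':d(x,x')\ge1/n\}$, and let $\pi$ be supported in $K$.
Write $f=f_{x,\pi}$, and let $y_0$ minimize $f$.
Then $f(y_0)\le f(x)\le-n^{-p}$, so $t^*:=-1/(2f(y_0))$ lies in $(0,n^p]$.
For $t\le t^*$ we have $t\pi'\in\Lambda_n(x)$, and therefore
\begin{equation*}
\varphi(t):=\int\frac{tf}{1+tf}\,d\mu\le\varepsilon_n^2\qquad\text{for }0\le t\le t^*.
\end{equation*}
Let $t$ maximize the concave function $\varphi$ on $[0,t^*]$, and put $a=\varphi(t)+t\varphi'(t)\ge0$.
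Since $\varphi'(t)=\int f(1+tf)^{-2}\,d\mu$, we have $\int(1+tf)^{-2}\,d\mu=1-a$.
Hence
\begin{equation*}
\nu:=(1+tf)^{-2}\mu+a\,\delta_{y_0}
\end{equation*}
is a probability measure, with $H^2(\mu,\nu)\le\varphi(t)\le\varepsilon_n^2$ and $\int f\,d\nu=\varphi'(t)-a/(2t^*)$.
If $t<t^*$, then $\varphi'(t)\le0$.
If $t=t^*$, then concavity gives $a\ge2t^*\varphi'(t)$.
In either case $\int f\,d\nu\le0$.
Lemma~\ref{lem:minimax} now shows that $x\in A_p(\mu,\varepsilon_n)^{1/n}$, and Lemma~\ref{lem:prob} finishes the proof.
\end{proof}

\subsection{A doubling inequality at the cut locus}\label{subsec:doubling}

In the rest of this section, $X$ is as in Theorem~\ref{thm:manifold}, $p=2$, and $\|\cdot\|$ is the norm of $L^2(\vol)$.
Constants depend only on $X$, and on $\beta$ when $\mu$ appears.
We use Toponogov's hinge theorem and the Bishop--Gromov comparison of volume elements \cite{Petersen}.

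Fix $x\in X$.
For $y\in X$, choose measurably $w(y)\in T_xX$ with $\exp_xw(y)=y$ and $|w(y)|=d(x,y)$.
The functions $d^2(\cdot,y)$ are uniformly semiconcave \cite[Chapter~10]{Villani}.
Also, $d^2$ is smooth near the diagonal, and $d^2(\cdot,x)$ has Hessian $2I$ at $x$.
So there are $\Gamma\ge1$ and $r_0>0$, independent of $x$ and with $3r_0$ below the injectivity radius, such that the \textit{remainder}
\begin{equation*}
R_v(y):=d^2(x,y)-d^2(\exp_xv,y)-2\langle w(y),v\rangle+\Gamma|v|^2\qquad(|v|\le r_0)
\end{equation*}
has the following properties:
\begin{itemize}
\item[(R1)] For every $y$, the map $v\mapsto R_v(y)$ is convex, and $|v|^2\le R_v(y)\le C|v|$.
\item[(R2)] If $d(x,y)\le r_0$, then $R_v(y)\le(\Gamma-\frac12)|v|^2$.
\end{itemize}
Integrating $R_v+R_{-v}\ge0$ at a base point $z\in F_2(\nu)$ gives, for any $\nu\in\Pcal(X)$,
\begin{equation}\label{eqn:quad}
W_2(\nu,z')-m_2(\nu)\le2\Gamma d^2(z,z')\qquad\text{whenever }d(z,z')\le r_0.
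\end{equation}

The remainder can be as large as $|v|$ when $y$ is near the cut locus of $x$.
For such $y$, it may be negligible at $v$ and large at $2v$ or at $-v$.
The next result says that this cannot happen on average over $y$.

\begin{theorem}\label{thm:doubling}
There are $r_1\in(0,r_0/6m]$ and $C<\infty$ such that, for all $x\in X$, $0<|v|\le r_1$ and $t=\pm m$,
\begin{equation*}
\|R_{tv}\|\le C\log(e/|v|)\,\|R_v\|.
\end{equation*}
\end{theorem}

\begin{proof}
The idea is to walk back from $y$ along the geodesic to $\exp_x(tv)$.
If $R_{tv}(y)$ is large, then the direction from $x$ to the walker must turn along the way, and this makes $R_v$ large at one of logarithmically many checkpoints.

Write $\delta=|v|$, $x_s=\exp_x(sv)$, $u=d(x,\cdot)$ and $\rho=r_0/8$.
For $z\neq x$ put
\begin{equation*}
h(z):=\frac{\langle w(z),v\rangle}{u(z)},\qquad g_s(z):=u(z)-d(x_s,z)-s\,h(z).
\end{equation*}
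Since $|u-d(x_s,\cdot)|\le|s|\delta$, we have $R_{sv}=2ug_s+O(\delta^2)$ for $|s|\le m$.
With (R1), this gives
\begin{equation}\label{eqn:g}
g_t\ge-C\delta^2\qquad\text{and}\qquad g_1\le CR_v\qquad\text{on }\{u\ge\rho\}.
\end{equation}

Let $\eta\in(0,\rho/2]$ be a small constant, fixed in Step 3, and take $r_1^2\le\eta/2$.
Define $s_0=0$ and $s_{j+1}=s_j+\delta^2(1+\eta)^j$, so that $s_{j+1}-s_j=\delta^2+\eta s_j$.
Let $J$ be the last index with $s_J\le\frac12$.
Then $s_{j+1}-s_j\le\eta$ for $j\le J$, so $s_J\ge\frac14$; also $J\le C\eta^{-1}\log(e/\delta)$.
For $y$ outside the cut locus of $x_t$, which is a null set, put
\begin{equation*}
T_jy:=\exp_{x_t}\big((1-s_j)\exp_{x_t}^{-1}y\big).
\end{equation*}
We will prove the pointwise inequality
\begin{equation}\label{eqn:pointwise}
R_{tv}(y)\le C\sum_{j=0}^JR_v(T_jy).
\end{equation}
This suffices.
Indeed, $T_j$ is injective, and by Bishop--Gromov its Jacobian is bounded below, because $1-s_j\ge\frac12$.
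Hence $\|R_v\circ T_j\|\le C\|R_v\|$.

If $u(y)\le r_0$, then \eqref{eqn:pointwise} follows from (R1) and (R2).
So let $u(y)>r_0$.
The points $y_j:=T_jy$ lie on the minimizing geodesic $\gamma$ from $x_t$ to $y$, and $u(y_j)\ge2\rho$.
The steps $\Delta_j:=d(y_j,y_{j+1})$, for $j<J$, satisfy $\Delta_0\le\delta^2$, $\Delta_j=(1+\eta)\Delta_{j-1}$ and $\Delta_j\le\eta$.
Set
\begin{equation*}
h_j:=h(y_j),\qquad E_j:=u(y_j)-d(x_t,y_j),\qquad D:=|h_J-h_0|.
\end{equation*}
Since $u$ is $1$-Lipschitz, $E_j$ is non-decreasing in $j$.

\smallskip
\textit{Step 1: The two endpoints.}
Consider all pairs $(a,z)$ such that $z$ lies between $\frac12$ and $\frac34$ of the way along a minimizing geodesic from $a$ of length at least $r_0/2$.
These pairs form a compact set on which $z$ is neither $a$ nor a cut point of $a$.
So $d$ has bounded second derivatives on a uniform neighborhood of this set.
The pair $(x_t,y_J)$ belongs to it, and hence $g_t(y_J)=O(\delta^2)$ if $r_1$ is small.
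Now $E_0=g_t(y)+th_0$ and $E_J=g_t(y_J)+th_J$.
Using $E_0\le E_J$ and \eqref{eqn:g}, we obtain
\begin{equation}\label{eqn:ends}
g_t(y)\le mD+C\delta^2,\qquad E_J-E_0\le mD+C\delta^2.
\end{equation}

\smallskip
\textit{Step 2: Neighboring checkpoints.}
Let $\gamma_i$ be the geodesic from $x$ to $y_i$ given by $w(y_i)$, and let $q_i$ be its point at distance $\rho$ from $x$.
Let $b_i\in[0,2]$ be one minus the cosine of the angle between the velocities of $\gamma_i$ and $\gamma$ at $y_i$.
Take $j=i\pm1$, and put $\tau=d(x_t,y_i)-d(x_t,y_j)$ and $L=u(y_i)-\rho\in[\rho,1]$.

Let $-\kappa^2<0$ be a lower bound for the sectional curvature.
By the hinge theorem (or directly, if $m=1$), we have $d(q_i,y_j)\le\tilde d$, where
\begin{equation*}
\cosh\kappa\tilde d=\cosh\kappa(L-\tau)+b_i\sinh\kappa L\,\sinh\kappa\tau.
\end{equation*}
Since $|\tilde d-L|\le|\tau|\le\rho/2$, the mean value theorem gives $\tilde d\le L-\tau+b_i\tau+C_0b_i\tau^2$, with $C_0$ independent of $\eta$.
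It matters here that the error term carries the factor $b_i$.
Therefore
\begin{equation}\label{eqn:excess}
0\le\rho+d(q_i,y_j)-u(y_j)\le e_{ij}:=b_i\tau+C_0b_i\tau^2-(E_j-E_i).
\end{equation}
The function $d(\cdot,q_i)$ is smooth near $x$, uniformly, so $d(x_1,q_i)\le\rho-h_i+C\delta^2$.
Going from $x_1$ to $y_j$ through $q_i$, we find $d(x_1,y_j)\le u(y_j)+e_{ij}-h_i+C\delta^2$.
Equivalently,
\begin{equation*}
h_i-h_j\le g_1(y_j)+e_{ij}+C\delta^2.
\end{equation*}
Apply this in both orders, use \eqref{eqn:g} and $\delta^2\le R_v$, and sum.
This gives
\begin{equation}\label{eqn:sum}
D\le C\sum_{j=0}^JR_v(y_j)+\Sigma,\qquad
\Sigma:=\sum_{j<J}(e_{j,j+1}+e_{j+1,j})=\sum_{j<J}\Big(\Delta_j(b_j-b_{j+1})+C_0\Delta_j^2(b_j+b_{j+1})\Big).
\end{equation}

\smallskip
\textit{Step 3: Absorbing the error.}
Require $C_0\eta\le\frac12$.
Then $e_{j+1,j}\ge0$ implies $\Delta_jb_{j+1}\le2(E_{j+1}-E_j)$, and so
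\begin{equation*}
Q:=\sum_{j<J}\Delta_jb_{j+1}\le2(E_J-E_0).
\end{equation*}
Because the steps grow geometrically, $\sum_{j<J}\Delta_jb_j\le2\delta^2+(1+\eta)Q$.
Hence, by \eqref{eqn:ends},
\begin{equation*}
\Sigma\le3\delta^2+(1+3C_0)\eta Q\le2(1+3C_0)m\eta\,D+C\delta^2.
\end{equation*}
Fix $\eta$ so that $2(1+3C_0)m\eta\le\frac12$.
Then \eqref{eqn:sum} yields $D\le C\sum_jR_v(y_j)$.
Finally, \eqref{eqn:ends} gives $R_{tv}(y)\le2mD+C\delta^2$, which proves \eqref{eqn:pointwise}.
\end{proof}

\subsection{The variance of a mixture}\label{subsec:mix}

We keep $x$ fixed, and we assume that $\beta^{-1}\vol\le\mu\le\beta\,\vol$.
If $x'=\exp_xv$ with $|v|\le r_1$, put $\xi(x')=v$ and $R^{x'}=R_v$.
Otherwise put $\xi(x')=0$ and $R^{x'}=0$.
To each $\pi$ we associate the function $f=f_{x,\pi}$, its standard deviation $\sigma$ under $\mu$, and the quantities
\begin{equation*}
M:=\int f\,d\mu,\qquad\bar\xi:=\int\xi\,d\pi,\qquad S:=\int d^2(x,x')\,d\pi(x'),\qquad N:=\int\|R^{x'}\|\,d\pi(x').
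\end{equation*}
Together, $(M,\bar\xi,S,N)$ are $m+3$ linear functionals of $\pi$.
Writing $R^\pi:=\int R^{x'}\,d\pi(x')\ge0$, we have
\begin{equation}\label{eqn:expansion}
f(y)=2\langle w(y),\bar\xi\rangle+R^\pi(y)+O(S)
\end{equation}
uniformly in $y$.
In particular,
\begin{equation}\label{eqn:upper}
\|f\|_{L^2(\mu)}\le C(|\bar\xi|+S+N),\qquad\text{and also}\qquad\|f\|_\infty\le2\int d(x,x')\,d\pi(x').
\end{equation}
The point of the next lemma is that the first inequality can almost be reversed.

\begin{lemma}\label{lem:variance}
Suppose that $M\ge0$.
\begin{itemize}
\item[(i)] We have $M+|\bar\xi|+S\le C\sigma$.
\item[(ii)] If $\pi$ is supported in $\{x':d(x,x')\ge r\}$, where $0<r\le1$, then $N\le C\log^{3/2}(e/r)\,\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $d(x,y)\le r_1/4$.
Then
\begin{equation*}
d^2(x,y)-d^2(x',y)\le2\langle w(y),\xi(x')\rangle-\tfrac12d^2(x,x')\qquad\text{for all }x'\in X.
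\end{equation*}
This is (R2) if $d(x,x')\le r_1$, and it follows from the triangle inequality otherwise.
The set of such $y$ that also satisfy $\langle w(y),\bar\xi\rangle\le-r_1|\bar\xi|/8$ has $\mu$-measure bounded below.
On this set, $M-f\ge M+r_1|\bar\xi|/4+S/2$, and (i) follows.

(ii) By (i), we have $\|f\|\le C(\sigma+M)\le C\sigma$.
So \eqref{eqn:expansion} gives $\|R^\pi\|\le C\sigma$, and it remains to bound $N$ in terms of $\|R^\pi\|$.
Write $\ell=\log(e/r)$, and consider the compact sets
\begin{equation*}
V_j:=\{v\in T_xX:\ r\le|v|\le r_1,\ \ 2^{-j-1}\le\|R_v\|\le2^{-j}\},\qquad j\in\mathbb Z.
\end{equation*}
By (R1), at most $C\ell$ of them are non-empty.
In each non-empty $V_j$, choose a basis $v_1,\ldots,v_q$ of its linear span whose determinant is largest in absolute value.
By Cramer's rule, every $v\in V_j$ has coordinates in $[-1,1]$ in this basis.
So $v$ lies in the convex hull of the points $\pm mv_i$, and (R1) gives
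\begin{equation*}
R_v\le G_j:=\sum_{i=1}^q(R_{mv_i}+R_{-mv_i})\qquad\text{for all }v\in V_j.
\end{equation*}
By Theorem~\ref{thm:doubling}, $\|G_j\|\le C\ell\,2^{-j}$.
Hence $G:=\max_j2^jG_j$ satisfies $\|G\|\le C\ell^{3/2}$.
For $v\in V_j$, positivity of $R_v$ gives
\begin{equation*}
\int R_vG\,d\vol\ge2^j\|R_v\|^2\ge\tfrac12\|R_v\|.
\end{equation*}
Integrating against $\pi$, we obtain $N\le2\int R^\pi G\,d\vol\le C\ell^{3/2}\|R^\pi\|$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:mainproof}

We perturb $\mu$ by linear tilting.
If $M>0$ and $4M\|f\|_\infty\le\sigma^2$, then $\nu:=(1-M(f-M)/\sigma^2)\mu$ is a probability measure satisfying
\begin{equation}\label{eqn:tilt}
\int f\,d\nu=0,\qquad H(\mu,\nu)\le M/\sigma,\qquad\tfrac12\mu\le\nu\le\tfrac32\mu.
\end{equation}
We will apply Lemma~\ref{lem:minimax} to the convex and weakly compact sets
\begin{equation*}
\Bcal_\varepsilon:=\{\nu\in\Pcal(X):H(\mu,\nu)\le\varepsilon,\ \tfrac12\mu\le\nu\le\tfrac32\mu\}.
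\end{equation*}
Its hypothesis needs checking only when $M>0$, since otherwise $\nu=\mu$ works.

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Write $\varepsilon=\varepsilon_n$, $\ell=(\log en)^{3/2}$ and $r=\eta_n=C_2\ell\varepsilon$, where $C_2\ge1$ is chosen below.
Note that $1/n\le\varepsilon\le r$.
By Lemma~\ref{lem:prob}, \eqref{eqn:sandwich} will follow once we show that every $x\in U_n(\mu)$ lies in $A_2(\mu,r)^r$.
This is trivial if $r\ge1$, so assume $r<1$.

Let $K=\{x':d(x,x')\ge r\}$, and let $\pi$ be supported in $K$ with $M>0$.
By Carath\'eodory's theorem, there is $\pi'$ supported in $K$, with at most $m+4$ atoms, which has the same $(M,\bar\xi,S,N)$ as $\pi$.
Put $f'=f_{x,\pi'}$.
We apply \eqref{eqn:upper} to both measures and Lemma~\ref{lem:variance} to $\pi$.
With $\sigma$ still denoting the standard deviation of $f$, we get
\begin{equation*}
\|f'\|_{L^2(\mu)}\le C\ell\sigma,\qquad\max\{\|f\|_\infty,\|f'\|_\infty\}\le\frac{2S}r\le\frac{C\sigma}r,\qquad r^2\le S\le C\sigma.
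\end{equation*}
Lemma~\ref{lem:moment}, applied to $\pi'$, now gives
\begin{equation*}
M\le C\varepsilon\ell\sigma+\frac{C\varepsilon^2\sigma}{r}+\frac{\varepsilon^2}{n^2}\le C_1\ell\varepsilon\sigma,
\end{equation*}
where $C_1$ does not depend on $C_2$.
It follows that $4M\|f\|_\infty/\sigma^2\le CC_1/C_2$ and $M/\sigma\le C_1r/C_2$.
If $C_2$ is large enough, then \eqref{eqn:tilt} provides $\nu\in\Bcal_r$ with $\int f\,d\nu=0$.
By Lemma~\ref{lem:minimax}, some $\nu\in\Bcal_r$ has a mean within distance $r$ of $x$.
This proves \eqref{eqn:sandwich}.

In particular, $\dhaus(\hat F_n,F_2(\mu))\le\omega_\mu(\eta_n)+\eta_n$ with confidence.
If $F_2(\mu)=X$, the left side vanishes.
Otherwise, \eqref{eqn:rate} follows once we find $C_\mu\ge1$ with
\begin{equation}\label{eqn:floor}
\omega_\mu(C_\mu s)\ge s\qquad\text{for all small }s>0.
\end{equation}
In the rest of the proof, constants may depend on $\mu$.
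Fix $x_0\notin F_2(\mu)$, let $z$ be a nearest point of $F_2(\mu)$ to $x_0$, and put $a=d(x_0,z)$.
For small $s\le a/3$, let $x$ be the point at distance $2s$ from $z$ on a minimizing geodesic to $x_0$.
Let $K=F_2(\mu)^s$, so that $x\notin K$, and let $\pi$ be supported in $K$ with $M>0$.

By \eqref{eqn:quad}, $M\le W_2(\mu,x)-m_2(\mu)\le8\Gamma s^2$.
Every $x'\in K$ has $d(x',x_0)\ge a-s$, while $d(x,x_0)=a-2s$.
So \eqref{eqn:expansion} and Lemma~\ref{lem:variance}(i) give
\begin{equation*}
as\le-f(x_0)\le C(|\bar\xi|+S)\le C\sigma.
\end{equation*}
Also, $\|f\|_\infty\le2\sqrt S\le C\sqrt\sigma$.
Hence $M/\sigma\le C_\mu s$, and $4M\|f\|_\infty/\sigma^2\le C\sqrt s\le1$ for small $s$.
By \eqref{eqn:tilt} and Lemma~\ref{lem:minimax}, some $\nu\in\Bcal_{C_\mu s}$ has a mean outside $F_2(\mu)^s$.
This is \eqref{eqn:floor}.
\end{proof}

\appendix

\section{Proofs of the lower bounds and of the example}\label{app}

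\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $x\in F_p(\nu)$ with $H(\mu,\nu)\le\varepsilon$.
The total variation distance between $\mu^{\otimes n}$ and $\nu^{\otimes n}$ is at most $\sqrt{2n}\,\varepsilon\le\frac14$.
This gives the first claim of (i).
The second follows by letting $d(x,F_p(\mu))$ tend to $\omega_\mu(\varepsilon)$.
For (ii), choose $x$ with $d(x,F_p(\mu))>2r$.
The event $\{d(x,\tilde F_n)\le r\}$ implies the first error event, and its complement implies the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
We embed the uniformity testing problem of \cite{Paninski} into a metric space.
For each $K=4^i$ with $i\ge2$, take a block of points $x_0,\ldots,x_K$ and $y_1^\pm,\ldots,y_K^\pm$.
In units of $1/K$, let $d(x_j,y_j^\pm)=\frac32\pm\frac12$, let distinct $y$-points be at distance $2$, and let all other distinct pairs be at distance $\frac32$.
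Put every point of the block at distance $2/K$ from a common point $o$, and join different blocks through $o$.
The non-zero distances within a block and to $o$ lie in $[1/K,2/K]$, so this defines a metric.
The resulting space is compact, and $\CovNum_X(\delta)=O(1/\delta)$.

Fix a block and let $n=K^{5/2}/4$.
The uniform distribution $\mu_0$ on the $y$-points has $x_0\in F_1(\mu_0)$.
For $s\in\{\pm1\}^K$, let $\mu_s(\{y_j^\pm\})=(1\pm s_j/K)/(2K)$.
The $\chi^2$-divergence of the average of the measures $\mu_s^{\otimes n}$ from $\mu_0^{\otimes n}$ is
\begin{equation*}
4^{-K}\sum_{s,s'}\Big(1+\frac{\langle s,s'\rangle}{K^3}\Big)^n-1\le\exp\Big(\frac{n^2}{2K^5}\Big)-1\le\frac1{16}.
\end{equation*}
So their total variation distance is at most $\frac18$, and the average of $\P_{\mu_s}(x_0\notin\tilde F_n)$ is at most $\frac14$.
At least half of all $s$ have $|I|\ge K/2$, where $I:=\{j:s_j=-1\}$.
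Hence one of these has $\P_{\mu_s}(x_0\in\tilde F_n)\ge\frac12$.

For this $s$, take $\lambda=\frac14\sum_{j\in I}\delta_{x_j}$ and $f=f_{x_0,\lambda}$.
Then $f\ge-\frac38$ on $X$, $\int f\,d\mu_s\ge1/(16K^2)$, and $\int f^2\,d\mu_s\le1/(64K^2)$.
If $x_0\in F_1(\nu)$, then Cauchy--Schwarz gives
\begin{equation*}
(1-H^2(\mu_s,\nu))^2\le\int(1+f)\,d\nu\int\frac{d\mu_s}{1+f}\le1-\frac1{32K^2}.
\end{equation*}
Thus $H(\mu_s,\nu)\ge1/(8K)>r_n$.
All other points are at distance at least $1/K>r_n$ from $x_0$, so $x_0\notin A_1(\mu_s,r_n)^{r_n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Let $x=a+t$ lie in a complementary arc $(a,a+l)$, and put $s=\min\{t,l-t\}=d(x,Z)$.
Take $\lambda=(1-t/l)\delta_a+(t/l)\delta_{a+l}$.
The formula for the second derivative of $d^2(\cdot,y)$ shows that
\begin{equation*}
f_{x,\lambda}(y)=-t(l-t)+g(y),\qquad g(y):=4\pi\,G(y+\pi).
\end{equation*}
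Here $G$ is the Green's function of the arc with pole $x$, extended by zero, so $0\le G\le s$.
Also $\int f_{x,\lambda}\,d\mu=V(x)\ge c\sqrt l\,s^2$.
If $x\in F_2(\nu)$, then $\int f_{x,\lambda}\,d\nu\le0$.
Using $g\ge0$ and the inequality $a_1^2-a_2^2\le2a_1(a_1-a_2)$ for the square roots of the densities, we get
\begin{equation*}
c\sqrt l\,s^2\le\int g\,d(\mu-\nu)\le2\sqrt2\,H(\mu,\nu)\,\|g\|_{L^2(\mu)}\le CH(\mu,\nu)\,s\sqrt l.
\end{equation*}
So $\omega_\mu(\varepsilon)=O(\varepsilon)$, and the error bound follows from Theorem~\ref{thm:manifold}.

Now let $x$ be the midpoint of the arc, and consider $f=f_{x,\delta_{x'}}$ with $M=V(x)-V(x')>0$.
On the arc $|V'|\le Cl^{3/2}$, and off the arc $d(x,x')\ge l/2$ and $V\ge0$.
In both cases $M\le Cl^{3/2}d(x,x')$.
Lemma~\ref{lem:variance}(i) gives $\sigma\ge c\,d(x,x')$, and clearly $\|f\|_\infty\le C\,d(x,x')$.
For small $l$, \eqref{eqn:tilt} provides the required $\nu$.
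\end{proof}

\begin{thebibliography}{ZCDL16}

\bibitem[ALP20]{ALP} A. Ahidar-Coutrix, T. Le Gouic, and Q. Paris. Convergence rates for empirical barycenters in metric spaces: curvature, convexity and extendable geodesics. \emph{Probab. Theory Related Fields}, 177:323--368, 2020.

\bibitem[BLWY24]{BLWY} K. Bharath, H. Le, A. T. A. Wood, and X. Yan. Empirical likelihood for Fr\'echet means on open books. arXiv:2412.18818.

\bibitem[BJ25]{BJ} M. Blanchard and A. Q. Jaffe. Fr\'echet mean set estimation in the Hausdorff metric, via relaxation. \emph{Bernoulli}, 2025. arXiv:2212.12057.

\bibitem[CL15]{CL} T. T. Cai and M. G. Low. A framework for estimation of convex functions. \emph{Statist. Sinica}, 25, 2015.

\bibitem[CHT07]{CHT} V. Chernozhukov, H. Hong, and E. Tamer. Estimation and confidence regions for parameter sets in econometric models. \emph{Econometrica}, 75, 2007.

\bibitem[CV25]{CV} S. Compton and G. Valiant. Attainability of two-point testing rates for finite-sample location estimation. Preprint, 2025.

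\bibitem[DL91]{DL} D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.}, 19, 1991.

\bibitem[EH19]{EH} B. Eltzner and S. F. Huckemann. A smeary central limit theorem for manifolds with application to high-dimensional spheres. \emph{Ann. Statist.}, 47, 2019.

\bibitem[EJ24]{EJ} S. N. Evans and A. Q. Jaffe. Limit theorems for Fr\'echet mean sets. \emph{Bernoulli}, 30, 2024.

\bibitem[HH15]{HH} T. Hotz and S. Huckemann. Intrinsic means on the circle: uniqueness, locus and asymptotics. \emph{Ann. Inst. Statist. Math.}, 67, 2015.

\bibitem[HL26]{HL} S. F. Huckemann and A. Lytchak. Dense uniqueness and dense nonuniqueness of Fr\'echet means. arXiv:2610.11946.

\bibitem[HEH24]{HEH} S. Hundrieser, B. Eltzner, and S. F. Huckemann. A lower bound for estimating Fr\'echet means. arXiv:2402.12290.

\bibitem[KZOM26]{COIN} D. Kurisu, Y. Zhou, T. Otsu, and H.-G. M\"uller. COIN: Criterion-based object inference. arXiv:2612.08406.

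\bibitem[LVH23]{LVH} L. Lammers, D. Tran Van, and S. F. Huckemann. Sticky flavors. arXiv:2311.08846.

\bibitem[LRR25]{LRR} M. Larsson, A. Ramdas, and J. Ruf. The numeraire e-variable and reverse information projection. \emph{Ann. Statist.}, 53, 2025.

\bibitem[LC73]{LeCam} L. Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1, 1973.

\bibitem[Miy26]{Miyazaki} R. Miyazaki. Inference for Fr\'echet mean sets. arXiv:2610.18646.

\bibitem[Owe01]{Owen} A. B. Owen. \emph{Empirical Likelihood}. Chapman \& Hall/CRC, 2001.

\bibitem[Pan08]{Paninski} L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory}, 54, 2008.

\bibitem[Pet16]{Petersen} P. Petersen. \emph{Riemannian Geometry}. Third edition, Springer, 2016.

\bibitem[Sch19]{SchoetzRates} C. Sch\"otz. Convergence rates for the generalized Fr\'echet mean via the quadruple inequality. \emph{Electron. J. Stat.}, 13, 2019.

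\bibitem[Sch22]{SchoetzSLLN} C. Sch\"otz. Strong laws of large numbers for generalizations of Fr\'echet mean sets. \emph{Statistics}, 56, 2022.

\bibitem[SR23]{SR} S. Shekhar and A. Ramdas. On the near-optimality of betting confidence sets for bounded means. arXiv:2310.01547.

\bibitem[TK25]{TK} K. Takatsu and A. K. Kuchibhotla. Honest inference for stochastic optimization. arXiv:2501.07772.

\bibitem[Vil09]{Villani} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem[WSR24]{WR} I. Waudby-Smith and A. Ramdas. Estimating means of bounded random variables by betting. \emph{J. R. Stat. Soc. Ser. B}, 86, 2024.

\bibitem[ZCDL16]{ZCDL} Y. Zhu, S. Chatterjee, J. Duchi, and J. Lafferty. Local minimax complexity of stochastic convex optimization. In \emph{Advances in Neural Information Processing Systems}, 2016.

\end{thebibliography}

\end{document}
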